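\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{dfs}[prop]{Definitions}
\newtheorem{ex}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dil}{\operatorname{dil}}

\title{Lipschitz homotopy types of subanalytic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify subanalytic germs of any dimension, and the Lipschitz maps between them, up to Lipschitz homotopy. Each germ is modeled by a rational polyhedron, and Lipschitz homotopy classes correspond bijectively to classes of maps of polyhedra which do not expand a natural ultrametric. In particular, every norm-preserving Lipschitz map is homotopic to a subanalytic one, which is unique up to subanalytic homotopy. Two germs which are bi-H\"older homeomorphic, with an exponent close enough to $1$, are subanalytically Lipschitz homotopy equivalent, and so have the same vanishing homology. Along a subanalytic family, the least Lipschitz constant in an essential homotopy class is comparable to a rational power of the parameter, and finitely many exponents serve all the classes.
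\end{abstract}

\section{Introduction}

The metric of a singular germ records how fast its cycles shrink and how closely its sheets approach one another. Complete bi-Lipschitz invariants have been found in low dimensions, for instance for the inner metric of real surfaces \cite{B} and of normal complex surfaces \cite{BNP}. In arbitrary dimension there are finiteness theorems, such as Valette's bi-Lipschitz triviality theorem \cite{V1}, and there are algebraic invariants: the metric homology of Birbrair and Brasselet \cite{BB}, Valette's vanishing homology \cite{V2}, and the moderately discontinuous (MD) homology and homotopy of Fern\'andez de Bobadilla, Heinze, Pe Pereira and Sampaio \cite{FHPS,FHP}.

Vanishing homology and the MD theories are unchanged by subanalytic Lipschitz homotopies. They are thus invariants of a \emph{Lipschitz homotopy type}, and it is this type that one would like to know. As observed in \cite{V2}, the difficulty is to produce the homotopies. A singular set is usually not a Lipschitz retract of a neighborhood, so the standard approximation arguments break down. For the same reason it is not clear whether these invariants, which are built from subanalytic chains, depend on the metric alone.

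In this paper we determine the Lipschitz homotopy category in all dimensions. We first show that every closed subanalytic germ is bi-Lipschitz homeomorphic to a set
$$X_P=\{(t,t^{s_1},\dots,t^{s_n}): s\in P\},$$
where $P$ is a rational polyhedral set (Theorem \ref{thm normal}). Up to Lipschitz homotopy, $P$ may be taken bounded (Proposition \ref{prop model}). Call a map $G$ between polyhedra \emph{non-expanding} if, for every $\gamma$, the coordinatewise minimum $\min(G(s),\gamma)$ depends only on $\min(s,\gamma)$. Our main result (Theorem \ref{thm main}) states that if $P$ and $Q$ model $X$ and $Y$, then for all small $\eps>0$ there are bijections
$$[X,Y]_{\rm def}\;\simeq\;[X,Y]\;\simeq\;\pi_0\{\text{continuous non-expanding maps } P\to Q^\eps\}.$$
Here $Q^\eps$ is the $\eps$-neighborhood of $Q$. The middle term is the set of Lipschitz homotopy classes of arbitrary norm-preserving Lipschitz maps, and the first term is its subanalytic analogue. The bijections respect composition (Proposition \ref{prop comp}), so they also classify the germs themselves.

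The first bijection is a simplicial approximation theorem for Lipschitz geometry. It has no counterpart for homeomorphisms: there are polyhedral germs of pairs which are bi-Lipschitz homeomorphic but not definably homeomorphic \cite[Theorem 3.1]{KLPS}.

Since $\eps$ may be fixed, the theorem has a margin of stability. The Lipschitz homotopy type is already decided by a single link (Theorem \ref{thm link}), and it is preserved by bi-$\alpha$-H\"older homeomorphisms, subanalytic or not, when $\alpha$ exceeds a threshold depending on the two germs (Theorem \ref{thm holder}). Hence so are vanishing homology, for every velocity, and MD homology. H\"older rigidity has been proved for complex plane curves \cite{FSS}, for smoothness of complex germs \cite{S}, and for normal embedding and the dimension and homotopy groups of tangent cones \cite{HNNV}. The last paper asks whether germs which are bi-$\alpha$-H\"older equivalent for all $\alpha<1$ are bi-Lipschitz equivalent. We answer this affirmatively up to homotopy. The question for homeomorphisms, like the classification up to bi-Lipschitz homeomorphism, is not settled here.

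A further application concerns Gromov's problem of estimating the least Lipschitz constant in a homotopy class \cite{Gr}. Sharp estimates are known for special families of metrics, such as ellipsoids \cite{Gu}. We show that along any subanalytic one-parameter family this constant, when nonzero, is comparable to $t^q$, with $q$ in a finite set of rational numbers independent of the class (Theorem \ref{thm dil}).

Our normal form is a variant of the Lipschitz triangulations of \cite{V1} and rests on two results of Valette recalled below. Logarithmic images of real sets are studied in \cite{A}, and a valuative approach to Lipschitz geometry is developed in \cite{HY}. The new tool is a \emph{transport} from one link to all the smaller ones. We sort the coordinates of the source and of the target together, by size, and move them one after the other by affine interpolation between monomial walls, much as the rectilinearizations of \cite{V2} interpolate between graphs. The transport is not uniformly bi-Lipschitz, but it carries the graph of a suitably prepared map to the graph of a map with a controlled Lipschitz constant. Homotopies then come from a form of Alexander's trick.

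\medskip
\noindent{\bf Content of the paper.} Section 2 defines the two homotopy theories to be compared. The normal form is proved in section 3 and the transport is constructed in section 4. Section 5 contains the main theorem, section 6 its applications, and section 7 two examples.

\medskip
\noindent{\bf Notations and conventions.} Definable means globally subanalytic. Everything remains true with semialgebraic in place of definable. We use the sup norm, except to define links. For a vector $u$ and a number $r$, $u\vee r$ and $u\wedge r$ are the coordinatewise maximum and minimum. The letter $K$ denotes constants which may change from line to line. They depend on the sets under study, but never on $t$ or on the parameter $C$ used below. We write $f\lesssim g$ if $f/g$ is bounded independently of $t$, and $f\sim g$ if $f\lesssim g\lesssim f$.

\section{The two homotopy theories.}

\subsection{Germs and Lipschitz homotopies.}

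\begin{dfs}
A {\bf germ} is a definable set $X\subset(0,1)\times\R^n$ whose fibers $X_t$ are nonempty, compact, and contained in $\{|x|\le Kt\}$. Only small values of $t$ matter. Unless otherwise stated, maps between germs preserve $t$, and we write $f_t:X_t\to Y_t$ for their restrictions. A {\bf Lipschitz homotopy} is a Lipschitz map $X\times[0,1]\to Y$ preserving $t$.

We denote by $[X,Y]$ the set of Lipschitz maps $X\to Y$ modulo Lipschitz homotopy, and by $[X,Y]_{\rm def}$ the set obtained when maps and homotopies are required to be definable.
\end{dfs}

A closed subanalytic germ $(X,0)$ in the usual sense, not reduced to a point, is identified with the family of its links $X\cap S(0,t)$. The maps above are then those preserving the distance to the origin.

\begin{lem}\label{lem radial}
Let $f:X\to\R^m$ be a definable map on a germ, with $|f|\lesssim t$. If the maps $f_t$ are uniformly Lipschitz, then $f$ is Lipschitz for small $t$.
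\end{lem}
\begin{proof}
Otherwise there are definable arcs $p,\bar p$ in $X$, tending to the origin, along which $|f(p)-f(\bar p)|/|p-\bar p|\to\infty$. Parametrize the image of $p$ as $c(t)=(t,x(t))$. The definable maps $c$ and $f\circ c$ are $O(t)$, so their derivatives are bounded near $0$. If $\bar t$ is the level of $\bar p$, we get
$$|p-c(\bar t)|+|f(p)-f(c(\bar t))|\lesssim|p-\bar p|.$$
As $c(\bar t)$ and $\bar p$ lie in the same fiber, also $|f(c(\bar t))-f(\bar p)|\lesssim|c(\bar t)-\bar p|\lesssim|p-\bar p|$, a contradiction.
\end{proof}

\begin{lem}\label{lem quotient}
Let $a,b,c\ge0$ be $L$-Lipschitz functions with $a,b\le Lc$, where $L\ge1$. Then $ab/c$, extended by $0$ where $c=0$, is $3L^3$-Lipschitz.
\end{lem}
\begin{proof}
For values at two points with $c\ge\bar c>0$, the difference of the quotients is at most $|a-\bar a|\,b/c+|b-\bar b|\,\bar a/c+|c-\bar c|\,\bar a\bar b/(c\bar c)$. If $\bar c=0$, use $ab/c\le L^2|c-\bar c|$.
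\end{proof}

\subsection{Monomial sets.}

Let $A$ be a finite set. A subset of $(0,1)\times[0,\infty)^A$, with coordinates $(t,u)$, is {\bf monomial} if it is a finite Boolean combination of sets $\{u_a=0\}$ and $\{t^iu^I\le t^ju^J\}$, with nonnegative integer exponents. Once the vanishing coordinates are specified, such a set is given by homogeneous rational linear inequalities in the logarithms. Hence projections of monomial sets are monomial. A function is {\bf piecewise monomial} if its graph is monomial.

Monomial sets are invariant under $(t,u)\mapsto(t^p,u^p)$ for $p>0$. Letting $p\to\infty$ gives the following principle, to which we refer as {\bf homogeneity}: \emph{if $F\lesssim F'$ on a monomial set, and $F,F'$ are piecewise monomial, then $F\le F'$.}

A monomial germ contained in $\{0\le u_a\le t\}$ has the form
$$X_P=\{(t,t^s):s\in P\},\qquad P\subset[1,\infty]^A,$$
where $t^s=(t^{s_a})_{a\in A}$ and $t^\infty=0$. If $P\subset[1,M]^A$, then $P$ is a compact rational polyhedron, that is, a finite union of rational polytopes.

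Two vectors $u,\bar u$ are {\bf $C$-close} if $\bar u_a/C\le u_a\le C\bar u_a$ for all $a$. For $Z=X_P$, we denote by $Z^C$ the germ whose fiber consists of the points of $[0,t]^A$ which are $C$-close to a point of $Z_t$.

\subsection{Non-expanding maps.}

\begin{df}
A map $G$ from a subset of $[1,\infty)^A$ to $[1,\infty)^B$ is {\bf non-expanding} if, for every $\gamma\in\R$,
$$s\wedge\gamma=\bar s\wedge\gamma\quad\Longrightarrow\quad G(s)\wedge\gamma=G(\bar s)\wedge\gamma .$$
Let $P\subset[1,\infty)^A$ and $Q\subset[1,\infty)^B$ be compact polyhedra, and let $Q^\eps$ be the open $\eps$-neighborhood of $Q$ in $[1,\infty)^B$. We denote by $\M_\eps(P,Q)$ the space of continuous non-expanding maps $P\to Q^\eps$, with the uniform topology.
\end{df}

The condition says that $G$ is $1$-Lipschitz for the ultrametric $\inf\{e^{-\gamma}:s\wedge\gamma=\bar s\wedge\gamma\}$. Continuity always refers to the Euclidean topology.

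Non-expanding maps are stable under minima and under addition of nonnegative constants. So if $G_0,G_1$ are non-expanding and $|G_0-G_1|\le\eta$, then
\begin{equation}\label{eq path}
G_\tau=\min\big(G_0+\tau\eta,\;G_1+(1-\tau)\eta\big),\qquad 0\le\tau\le1,
\end{equation}
is a path of non-expanding maps from $G_0$ to $G_1$ staying within $\eta$ of $G_0$. In particular the path components of $\M_\eps(P,Q)$ are open.

\section{Monomial normal forms.}

\subsection{Regular directions and distance functions.}

We use two results of Valette. The first is proved in \cite{V1} and stated in \cite{V2} over any real closed field, with integer Lipschitz constants. For the formulation in families, see \cite{V3}.

\begin{prop}\label{prop regular}
Let $(E_t)$ be a definable family of subsets of $\R^n$ with empty interior. There are a definable family of uniformly bi-Lipschitz homeomorphisms $h_t$ of $\R^n$, and definable families of uniformly Lipschitz functions $\xi_0\le\dots\le\xi_m$ on $\R^{n-1}$, whose graphs cover $h_t(E_t)$.
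\end{prop}

\begin{prop}[{\cite[Lemma 5.3]{V3}}]\label{prop dist}
Let $\delta\ge0$ be a definable function on $\R^n$. There is a finite definable partition of $\R^n$ on each piece of which either $\delta=0$, or $\delta$ is $\sim$ a product of rational powers of nonvanishing distances to definable subsets of $\R^n$.
\end{prop}

We need the second result fiberwise. Write $\square^n_a$ for the germ with fibers $[-at,at]^n$.

\begin{lem}\label{lem dist}
Let $\delta\ge0$ be definable on $\square^n_a$. On each piece of a finite definable partition, either $\delta=0$, or $\delta$ is $\sim$ a product of rational powers of $t$ and of nonvanishing functions $\min(t,d(x,V_t))$, with $V\subset\square^n_{2a+1}$ definable.
\end{lem}
\begin{proof}
By Proposition \ref{prop dist} in $\R^{1+n}$, it suffices to treat $\delta=d((t,x),W)$ with $W$ closed. If $0\notin W$, then $\delta\sim1$. Otherwise put $V=W\cap\square^n_{2a+1}$ and $\psi=\min(t,d(x,V_t))$. Clearly $\delta\lesssim\psi$, and $\psi\le2\delta$ where $\delta\ge t/2$. Where $\delta<t/2$, a nearest point of $W$ lies in $V$. Since $\psi$ vanishes on $V$ and is Lipschitz on $\square^n_{2a+1}$ by Lemma \ref{lem radial}, we get $\psi\lesssim\delta$ there too.
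\end{proof}

\subsection{The normal form.}

Given a map $\Lambda=(\Lambda_a)_{a\in A}$ with nonnegative components, a {\bf stratum} is a nonempty set on which exactly a prescribed subset of the $\Lambda_a$ vanishes.

\begin{thm}\label{thm normal}
Let $X$ be a germ and let $W_1,\dots,W_k\subset X$ be definable. There is a definable bi-Lipschitz homeomorphism $\Lambda$ from $X$ onto a monomial germ $Z\subset\{0\le u_a\le t\}$ such that:
\begin{enumerate}
\item Each $W_i$ is a union of strata.
\item For each stratum $\sigma$, we have $d(x,\sigma_t)\sim\max\{\Lambda_a(t,x):\Lambda_a|_\sigma=0\}$, where $\max\emptyset=0$.
\item For every $C\ge2$ there is a semialgebraic retraction $r_C:Z^C\to Z$, which is $C^K$-Lipschitz over $t\le1/K$ and sends each point to a $C^K$-close point.
\end{enumerate}
\end{thm}

\begin{proof}
Close points have the same vanishing coordinates. So the conclusions pass from a germ to any subgerm which is a union of strata, and we may enlarge $X$ after adding it to the list of subsets. We argue by induction on the ambient dimension $n$, the case $n=0$ being trivial.

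\medskip
\noindent\emph{Step 1: the base.} Apply Proposition \ref{prop regular} to the frontiers of the $W_{i,t}$, with $h_t(0)=0$. By Lemma \ref{lem radial} we may replace our sets by their images. We may then assume that $X=\square^n_b$ for some $b$ and, after truncating the $\xi_l$ and adding two of them, that $\xi_0=-bt$ and $\xi_m=bt$. Write $x=(x',y)$, $X'=\square^{n-1}_b$ and $\delta_l=\xi_l-\xi_{l-1}$.

Over a point of $X'$, each open interval between consecutive $\xi_l$ is contained in $W_i$ or disjoint from it. Partition $X'$ according to which of these intervals, and which of their endpoints, lie in which $W_i$. Refine by the partitions that Lemma \ref{lem dist} gives for the $\delta_l$. Apply the induction hypothesis to $\square^{n-1}_{2b+1}$, the pieces of this partition, and the sets $V$ of that lemma. By restriction we get $\Lambda':X'\to Z'$ and retractions $r'_C$. We regard the $\delta_l$ as functions on $Z'$.

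By (1) and (2), each $d(x',V_t)$ is $\sim$ a minimum of maxima of coordinates. Hence $\delta_l\sim\hat\delta_l$, where on each stratum $\hat\delta_l$ is either $0$ or a product of rational powers of nonvanishing minima of maxima of $t$ and the coordinates. The function $\hat\delta_l$ is piecewise monomial, and $\hat\delta_l\le t$ by homogeneity. It takes $C^K$-close values at $C$-close points of a fiber.

\medskip
\noindent\emph{Step 2: $\hat\delta=\hat\delta_l$ is Lipschitz.} Suppose that $u^j\to u$ in $Z'_t$ and $\hat\delta(u^j)\to c$. Comparing $\hat\delta$ with the continuous function $\delta_l$ on $Z'_{t^p}$, we find that $c^p$ and $\hat\delta(u)^p$ are $K$-close for all large $p$. So $c=\hat\delta(u)$, and $\hat\delta$ is continuous on each fiber.

If $u,\bar u\in Z'_t$ and $u\vee r=\bar u\vee r$, then $|u-\bar u|\le r$. As $\delta_l$ is uniformly Lipschitz, $\hat\delta(u)\vee r\sim\hat\delta(\bar u)\vee r$. By homogeneity,
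\begin{equation}\label{eq trunc}
\hat\delta(u)\vee r=\hat\delta(\bar u)\vee r .
\end{equation}
Cut the strata of $Z'$ into finitely many monomial cells, convex in logarithmic coordinates, on which $\hat\delta$ is $0$ or a monomial and the set $I=\{a:u_a\ge\hat\delta\}$ is constant. Consider a cell where $\hat\delta>0$, and two of its points $u,\bar u$ with the same $t$ and the same coordinates in $I$. Let $r$ be the largest of their other coordinates, or $0$ if there is none. Then $r<\max(\hat\delta(u),\hat\delta(\bar u))$, so (\ref{eq trunc}) gives $\hat\delta(u)=\hat\delta(\bar u)$. Thus on this cell $\log\hat\delta$ is a linear function of $\log t$ and of the $\log u_a$, $a\in I$. Along a path in a fiber of the cell,
$$|d\hat\delta|\le K\hat\delta\sum_{a\in I}|du_a|/u_a\le K|du| .$$
Integrating along the images of segments of the cube $X'_t$, we see that $\hat\delta$ is uniformly Lipschitz on the fibers. By Lemma \ref{lem radial} it is Lipschitz.

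\medskip
\noindent\emph{Step 3: the embedding.} Define $\theta_l\in[0,1]$ by $\theta_l\delta_l=\min(\delta_l,(y-\xi_{l-1})_+)$, and put
$$p_l=\hat\delta_l\min(1,2\theta_l),\qquad q_l=\hat\delta_l\min(1,2-2\theta_l),\qquad \Lambda=(\Lambda',p,q).$$
Both $p_l$ and $q_l$ are $0$ where $\delta_l=0$. The image of $\Lambda$ is the monomial set
$$Z=\{(t,u',p,q):(t,u')\in Z',\ \max(p_l,q_l)=\hat\delta_l(t,u'),\ q_lp_{l'}=0\text{ for }l<l'\},$$
and the inverse is given by $y=\xi_0+\sum_l\delta_l(p_l+\hat\delta_l-q_l)/(2\hat\delta_l)$. By Lemma \ref{lem quotient} both maps are uniformly Lipschitz on the fibers, and by Lemma \ref{lem radial} they are Lipschitz.

The strata of $\Lambda$ are the graphs of the $\xi_l$ and the open bands between them, taken over the strata of $\Lambda'$. This gives (1). If $\sigma$ lies over $\sigma'$ and is bounded by $\xi_i$ and $\xi_j$, with $j\in\{i,i+1\}$, then
$$d(x,\sigma_t)\lesssim d(x',\sigma'_t)+(\xi_i-y)_++(y-\xi_j)_+\lesssim d(x',\sigma'_t)+\sum_{l\le i}q_l+\sum_{l>j}p_l .$$
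The coordinates on the right vanish on $\sigma$. This gives one inequality of (2), and the other holds because $\Lambda$ is Lipschitz.

For (3), let $r_C(t,u',p,q)=(r'_C(t,u'),p^*,q^*)$, where
$$(p_l^*,q_l^*)=\frac{\hat\delta_l(r'_C(t,u'))}{\max(p_l,q_l)}\,(p_l,q_l).$$
On $Z^C$ the numerator and the denominator are $C^K$-close, by the last sentence of Step 1; when both vanish we put $p_l^*=q_l^*=0$. The resulting point satisfies the equations of $Z$, and Lemma \ref{lem quotient} gives the Lipschitz bound.
\end{proof}

\section{Transport from one link to the smaller ones.}

\subsection{Walls.}\label{sub walls}

Fix finitely many families of sets $E^C\subset\{(t,z):z\in[0,t]^N\}$, for $C\ge2$, each defined by monomial conditions on $(t,1/C,z)$. Sort the coordinates of a point so that $z_0:=t\ge z_1\ge\dots\ge z_N$, and put $S_i=-\log z_i$. Membership in the $E^C$ is decided by the sorting permutation, the number of nonzero coordinates, and the signs of finitely many functions $\ell(S)+a\log C$, with $\ell$ and $a$ rational. We call these the defining functions.

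A {\bf form of order $k$} is a function $S_k-\ell(S_0,\dots,S_{k-1})-c$, with $\ell$ rational linear and $c$ real. Every nonconstant affine function of $S$ with rational linear part is a multiple of a unique form, its normalization.

We define finite sets $\F_k$ of forms of order $k$, by descending induction on $k$. The {\bf inner} forms of order $k$ are $S_k-S_{k-1}$ (if $k\ge1$), together with the normalizations of order $k$ of the defining functions and of the differences $F-\bar F$, where $F,\bar F\in\F_j$ and $j>k$. Let $c_k\ge1$ be the least number such that their constant terms satisfy $|c|\le c_k-1$. The set $\F_k$ consists of the inner forms and of the forms $F_0\pm c_k$, where $F_0$ runs through the linear parts of the inner forms.

The linear parts and the normalizing factors do not depend on $C$, the number of forms is bounded, and
\begin{equation}\label{eq ck}
c_k\le K\log C .
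\end{equation}
For $k\ge 1$, a form $F\in\F_k$ equals $\log(m_F/z_k)$, where $m_F$ is a positive constant times a monomial in $z_0,\dots,z_{k-1}$ with rational exponents. We call $m_F$ a {\bf wall}. Note that $z_{k-1}$ is a wall.

\begin{df}
Let $z'$ and $z$ be nonincreasing positive tuples indexed by $0,\dots,k$. We say that $z$ is a {\bf stretching} of $z'$ if $z_0\le z'_0$ and, for every $F\in\F_0\cup\dots\cup\F_k$:
\begin{enumerate}
\item[(i)] $F(S)$ and $F(S')$ have the same sign, and $|F(S)|\ge|F(S')|$;
\item[(ii)] if $F$ is inner and $|F(S')|\le1$, then $F(S)=F(S')$.
\end{enumerate}
\end{df}

For $k=0$ this holds as soon as $z_0\le z_0'<e^{-c_0}$. Suppose that $(z_0,\dots,z_{k-1})$ is a stretching of $(z'_0,\dots,z'_{k-1})$. By (i), the walls $m'_F=m_F(z')$ and $m_F=m_F(z)$, $F\in\F_k$, come in the same order, with the same coincidences. Let $\phi_k$ be the increasing homeomorphism of $(0,\infty)$ which sends each $m'_F$ to $m_F$, is affine between consecutive walls, and is linear on the two extreme intervals.

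\begin{lem}\label{lem phi}
The ratio $\phi_k(r)/r$ is nondecreasing. On $(0,z'_{k-1}]$ the slope $\mu$ of $\phi_k$ satisfies
$$\phi_k(r)/r\le\mu\le Kz_{k-1}/z'_{k-1}.$$
For $r$ in this interval, $(z,\phi_k(r))$ is a stretching of $(z',r)$.
\end{lem}
\begin{proof}
Let $m'_-<m'_+$ be consecutive walls, and put $\Delta'=\log(m'_+/m'_-)$ and $\Delta=\log(m_+/m_-)$. These are the values of a function which is constant or a multiple of an inner form of lower order. So either $\Delta=\Delta'$ or $\Delta\ge\Delta'\ge1/K$. In particular $m_-/m'_-\le m_+/m'_+$. As $\phi_k(r)/r$ is monotone between consecutive walls, it is nondecreasing, which also gives the lower bound for $\mu$. Moreover
$$\mu=\frac{m_+}{m'_+}\cdot\frac{1-e^{-\Delta}}{1-e^{-\Delta'}}\le K\frac{m_+}{m'_+}\le K\frac{z_{k-1}}{z'_{k-1}}\qquad\text{if } m'_+\le z'_{k-1}.$$
Below the lowest wall $\mu=\phi_k(r)/r$, and the bound is clear.

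For $F\in\F_k$ we have $F(S')=\log(m'_F/r)$ and $F(S)=\log(\phi_k(m'_F)/\phi_k(r))$, so monotonicity of the ratio gives (i). Let $F$ be inner, with linear part $F_0$, and suppose $|F(S')|\le1$. Then $r$ and $m'_F$ lie between the two walls of $F_0\pm c_k$. These walls are constant multiples of the same monomial, so $\phi_k(r)/r$ takes the same value at both. It is therefore constant between them, which gives (ii).
\end{proof}

For $0<t\le\rho<e^{-c_0}$ we can now define the {\bf transport}
$$T_{\rho,t}:(0,\rho]^N\to(0,t]^N .$$
Sort the coordinates of $z'$, put $z'_0=\rho$ and $z_0=t$, define successively $z_k=\phi_k(z'_k)$, and put the coordinates back in their places. Since $\phi_k(z'_{k-1})=z_{k-1}$, equalities and strict inequalities between coordinates are preserved. Thus $T_{\rho,t}$ is well defined, semialgebraic and continuous in $(\rho,t,z')$, and $T_{\rho,\rho}$ is the identity. By (i), $z'\in E^C_\rho$ if and only if $z\in E^C_t$. The ratios $\nu_k=z_k/z'_k$ satisfy
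$$1\ge\nu_0\ge\nu_1\ge\dots\ge\nu_N .$$

\begin{lem}\label{lem der}
Along a definable path $(\rho,t,z')$, put $D_k=\max_{i\le k}|\dot z_i|$ and $D'_k=\max_{i\le k}|\dot z'_i|$. Outside finitely many points of the path, there are numbers $\mu_k\in[\nu_k,K\nu_{k-1}]$ such that
$$|\dot z_k-\mu_k\dot z'_k|\le K(D_{k-1}+\nu_{k-1}D'_{k-1}),\qquad k=1,\dots,N.$$
\end{lem}
\begin{proof}
We may assume that the order of the coordinates and the signs of all forms are constant. A wall $m\le z_{k-1}$ satisfies $|\dot m|\le Km\sum_{i<k}|\dot z_i|/z_i\le KD_{k-1}$, and likewise $|\dot m'|\le KD'_{k-1}$. If $z'_k$ is on a wall, take $\mu_k=\nu_k$. Otherwise $z_k=(1-\theta)m_-+\theta m_+$ and $z'_k=(1-\theta)m'_-+\theta m'_+$ with the same $\theta$, where $m_-=m'_-=0$ below the lowest wall. Let $\mu_k$ be the slope of $\phi_k$. Eliminating $\dot\theta$ gives
$$\dot z_k-(1-\theta)\dot m_--\theta\dot m_+=\mu_k\big(\dot z'_k-(1-\theta)\dot m'_--\theta\dot m'_+\big),$$
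and Lemma \ref{lem phi} concludes.
\end{proof}

\subsection{Transport of maps.}

Let $X=X_P$ and $Y=X_Q$, where $P\subset[1,M]^A$ and $Q\subset[1,M]^B$ are compact rational polyhedra. We apply the construction to $z=(u,v)$, with $N=|A|+|B|$, and to the sets $\{u\in X_t\}$ and $\{v\in Y^C_t\}$.

\begin{df}
Let $\tau$ range over an interval, possibly a point, and let $\rho$ be either a constant or equal to $\tau$. A family of maps $g_\tau:(0,\rho]^A\to(0,\rho]^B$ is {\bf $L$-triangular}, where $L\ge1$, if
\begin{equation}\label{eq tri}
|g_\tau(u)\vee r-g_{\bar\tau}(\bar u)\vee r|\le L\max(|\tau-\bar\tau|,\,|u\vee r-\bar u\vee r|)\quad\text{for all }r\ge0,
\end{equation}
and if it is a pointwise limit of definable families satisfying (\ref{eq tri}).
\end{df}

Thus each component of $g_\tau$ locally depends only on those coordinates of $u$ which are at least as large as itself.

\begin{prop}\label{prop transport}
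Let $g_\tau$ be $L$-triangular, with $\rho<e^{-c_0}$. For $t\le\rho$, the image of the graph of $g_\tau$ under $T_{\rho,t}$ is the graph of a map $g^t_\tau:(0,t]^A\to(0,t]^B$. Moreover:
\begin{enumerate}
\item If $u\vee r=\bar u\vee r$, then $g^t_\tau(u)\vee r=g^t_\tau(\bar u)\vee r$.
\item The map $(\tau,t,u)\mapsto g^t_\tau(u)$ is $(KL)^N$-Lipschitz, and it is definable if $g$ is.
\item The restriction of $g^t_\tau$ to $X_t$ depends only on that of $g_\tau$ to $X_\rho$. If $g_\tau(X_\rho)\subset Y^C_\rho$, then $g^t_\tau(X_t)\subset Y^C_t$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z',\bar z'$ be distinct points of the graph, with images $z=(u,v)$ and $\bar z=(\bar u,\bar v)$. Let $r'$ be the largest value that $z'$ or $\bar z'$ takes on a coordinate where they differ. The two points share their coordinates greater than $r'$, say $k-1$ in number, and hence share $\phi_k$. Put $r_*=\phi_k(r')$. Coordinates equal to $r'$ are sent to $r_*$, and smaller ones to smaller values. So $z\vee r_*=\bar z\vee r_*$.

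Some source coordinate equals $r'$ at exactly one of the two points. Otherwise their source parts would agree after truncation at some level below $r'$, and by (\ref{eq tri}) so would their target parts, contrary to the choice of $r'$. Hence $u\ne\bar u$, and $u\vee r=\bar u\vee r$ forces $r\ge r_*$. This proves that the image is a graph over its projection, and that (1) holds.

The map $u'\mapsto u$ from $(0,\rho]^A$ to $(0,t]^A$ is thus continuous and injective. It is proper, since $u_a\le u'_a$, and $u_a=t$ exactly when $u'_a=\rho$. By invariance of domain it is onto. For the same reasons $(\tau,t,u')\mapsto(\tau,t,u)$ is a homeomorphism. Assertion (3) follows because $T_{\rho,t}$ preserves the chosen sets.

For (2), assume first that $g$ is definable. Take a segment in the convex domain of the variables $(\tau,t,u)$, and the corresponding definable path $z'$ in the graphs. Sort the coordinates, with source coordinates first in case of equality. Enlarge each $D'_k$ to $\max(D'_k,|\dot\tau|)$ and put
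$$e_k=D_k+\nu_kD'_k,\qquad\text{so that } e_0\le|\dot t|+|\dot\tau| .$$
If $z_k$ is a source coordinate, then $|\dot z_k|\le|\dot u|$, and Lemma \ref{lem der} gives
$$\nu_k|\dot z'_k|\le\mu_k|\dot z'_k|\le|\dot u|+Ke_{k-1}.$$
If $z_k$ is a target coordinate, then (\ref{eq tri}), with $r$ slightly less than $z'_k$, gives $|\dot z'_k|\le LD'_{k-1}$. Hence $\nu_k|\dot z_k'|\le Le_{k-1}$ and, by Lemma \ref{lem der},
$$|\dot z_k|\le K\nu_{k-1}LD'_{k-1}+Ke_{k-1}\le KLe_{k-1}.$$
In both cases $e_k\le KL(e_{k-1}+|\dot u|)$. Therefore $|\dot v|\le(KL)^N\max(|\dot\tau|,|\dot t|,|\dot u|)$, as required.

In general, (2) is an inequality between the images under $T$ of two points of the graphs. By continuity of $T$, it passes to pointwise limits of $g$.
\end{proof}

\subsection{Bounded models.}

\begin{prop}\label{prop model}
Every germ is definably Lipschitz homotopy equivalent to a germ $W=X_P$, where $P\subset[1,M]^A$ is a compact rational polyhedron with the following property.
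\begin{enumerate}
\item[(R)] For every $C\ge2$ there are, over $t\le C^{-K}$, a map $R_C:W^C\to W$, a homotopy in $W$ from the identity to $R_C|_W$, and a homotopy in $W^{C^K}$ from the inclusion of $W^C$ to $R_C$. All three are semialgebraic and $C^K$-Lipschitz.
\end{enumerate}
\end{prop}

We call such a polyhedron $P$, together with the equivalence, a {\bf tropical model} of the germ.

\begin{proof}
Let $Z$ be given by Theorem \ref{thm normal}, and take the walls adapted to $Z$ and $Z^C$. Repeat the definition of the transport with $\rho=t$, but below the lowest wall $m'$ replace $\phi_k$ by
$$r\mapsto m\,\chi_\tau(r/m'),\qquad\chi_\tau(\theta)=\max((1-\tau)\theta,\,2\theta-1),\quad0\le\tau<1 .$$
The ratio $\phi_k(r)/r$ is still nondecreasing, so we still obtain stretchings. Call the resulting map $\kappa_\tau$; note that $\kappa_0$ is the identity. Above the lowest wall the estimate of Lemma \ref{lem der} is unchanged, and below it
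$$|\dot z_k|\le|\dot m|+2|\dot z'_k|+2|\dot m'|+|\dot\tau| .$$
By induction on $k$, the map $\kappa_\tau(t,u)$ is $K$-Lipschitz in $(\tau,t,u)$. It therefore extends to $\tau=1$ and to $u\in[0,t]^A$.

We have $\kappa_\tau(u)\le u$, and the components of $\kappa_\tau(u)$ at the places where $u_a>r$ depend only on $u\vee r$. For $\tau<1$ the map preserves the vanishing coordinates and the signs of the forms, hence $Z$ and $Z^C$. So does $\kappa_1$, because the fibers are closed.

By (\ref{eq ck}), over $t\le C^{-K}$ the lowest wall satisfies $m'/2\ge(z'_{k-1})^n$, for an integer $n$ independent of $C$. Put $M=n^{|A|}+1$. If $z'_j\le t^{M-1}$, then $z'_k\le(z'_{k-1})^n$ for some $k\le j$, and $\kappa_1$ sends $z'_k$ and all later coordinates to $0$. Hence
\begin{equation}\label{eq crush}
\kappa_1(u)\text{ depends only on }u\vee t^{M-1}.
\end{equation}

Let $\tr(u)=u\vee t^M$ and $W=\tr(Z)$, a monomial germ with a bounded polyhedron. We have $\kappa_1\circ\tr=\kappa_1$ and $\tr\circ\kappa_\tau\circ\tr=\tr\circ\kappa_\tau$. So $\tr:Z\to W$ and $\kappa_1:W\to Z$ are inverse homotopy equivalences, the homotopies being $\kappa_\tau$ and $\tr\circ\kappa_\tau$.

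Let $v\in W^C_t$ be $C$-close to $\tr(\bar u)$, with $\bar u\in Z_t$. Put $u_a=v_a$ if $\bar u_a\ge t^M$, and $u_a=\bar u_a$ otherwise. Then $u\in Z^C_t$ and $u\vee Ct^M=v\vee Ct^M$. By (\ref{eq crush}), $\kappa_1(v)=\kappa_1(u)\in Z^C_t$, so we may define
$$R_C=\tr\circ r_C\circ\kappa_1 .$$
On $W$ this is $\tr\circ\kappa_1$, which gives the first homotopy. For the second, move $v$ linearly to $\tr(v)$, then along $\tr\kappa_\tau(v)$, then linearly to $R_C(v)$. The middle path is $C$-close to $\tr\kappa_\tau(u)\in W^C$, and the last one is $C^K$-close to $R_C(v)$.
\end{proof}

\section{Lipschitz homotopy classes are tropical.}

Until the statement of the main theorem, $X=X_P$ and $Y=X_Q$, where $P$ and $Q$ are tropical models, and $\M_\eps=\M_\eps(P,Q)$. For $h:X_t\to(0,t]^B$, we denote by $\log_th$ the map $s\mapsto\log_t h(t^s)$ on $P$. If $h$ is triangular, or satisfies Proposition \ref{prop transport}(1), then $\log_th$ is non-expanding.

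\subsection{Some preliminary lemmas.}

The first lemma makes a map triangular at the cost of a multiplicative error.

\begin{lem}\label{lem reg}
Let $D\subset\{(t,u):u\in(0,t]^A\}$. Let $h:D\to\R^B$ satisfy $t^{M'}\le h_b\le t$ for some $M'$, and
\begin{equation}\label{eq moderate}
h_b(x)\le L\max(h_b(\bar x),|x-\bar x|)\qquad(x,\bar x\in D,\ b\in B).
\end{equation}
There is a $1$-triangular family $\tilde h_t:(0,t]^A\to(0,t]^B$ with $h/(3L)\le\tilde h\le h$ on $D$. It is definable if $h$ is. If $D$ is a compact subset of one fiber and $h$ is continuous, $\tilde h$ may be taken semialgebraic, with the upper bound $2h$.
\end{lem}
\begin{proof}
We treat one component. The function
$$\psi(t,u)=\min\Big(t,\ \inf_{\bar x\in D}\big(h(\bar x)+|(t,u)-\bar x|\big)\Big)$$
is positive and $1$-Lipschitz, and $h/L\le\psi\le h$ on $D$. The function $r\mapsto2r-\psi(t,u\vee r)$ increases with slope at least $1$. Let $\tilde h_t(u)$ be its zero. Since $|\psi(t,u\vee r)-\psi(t,u)|\le r$, we have $\psi/3\le\tilde h\le\psi$.

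Suppose that $r_1=\tilde h_t(u)$ exceeds $r_2=\tilde h_{\bar t}(\bar u)\vee r$. Then
$$2(r_1-r_2)\le\psi(t,u\vee r_1)-\psi(\bar t,\bar u\vee r_2)\le r_1-r_2+\max(|t-\bar t|,|u\vee r-\bar u\vee r|),$$
which is (\ref{eq tri}) with $L=1$. Taking the infimum over larger and larger finite subsets of $D$ gives semialgebraic families converging to $\tilde h$. For the last assertion, use a sufficiently dense finite subset.
\end{proof}

A Lipschitz map $f:X\to Y^C$ satisfies (\ref{eq moderate}) for some $L$. It is joined to $\tilde f$ by a linear homotopy in $Y^{3LC}$.

\begin{lem}\label{lem approx}
Let $G:P\to[1,\infty)^B$ be continuous and non-expanding, and let $\rho\in(0,1)$ and $\eta>0$. There is a semialgebraic triangular map $g:(0,\rho]^A\to(0,\rho]^B$ such that $\log_\rho g$ is piecewise linear and $G\le\log_\rho g\le G+3\eta$ on $P$.
\end{lem}
\begin{proof}
We treat one component. By compactness there is $\eta'>0$ such that $|s\wedge\gamma-\bar s\wedge\gamma|\le\eta'$ implies $|G(s)\wedge\gamma-G(\bar s)\wedge\gamma|\le\eta$, for $s,\bar s\in P$. Take an integer $n\ge\max G/\eta'$ and a finite subset $\{s^i\}$ of $P$. Put $\gamma_i=G(s^i)+2\eta$ and
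$$G'(s)=\min_i\big(\gamma_i+n\,|s\wedge\gamma_i-s^i\wedge\gamma_i|\big).$$
If $|s\wedge\gamma_i-s^i\wedge\gamma_i|\le\eta'$, then $G(s)\wedge\gamma_i\le\gamma_i-\eta$, so $G(s)<\gamma_i$. Otherwise the $i$-th term exceeds $\max G$. Hence $G'\ge G$ on $P$. If the subset is dense enough, $G'\le G+3\eta$.

The function $g(u)=\rho^{G'(\log_\rho u)}$ is semialgebraic. It is a maximum of terms, the $i$-th of which is at most $r_i=\rho^{\gamma_i}$ and is an $n$-Lipschitz function of $u\vee r_i$. Each term satisfies (\ref{eq tri}) with $L=n$, and hence so does $g$.
\end{proof}

Say that a map $F:P\to[1,\infty)^B$ is {\bf $\eps$-good} if its values are within $\eps/6$ of $Q$, and $F$ is within $\eps/6$ of a continuous non-expanding map $G$. Then $G\in\M_\eps$. By (\ref{eq path}), the component $[F]$ of $G$ does not depend on the choice of $G$, and it is constant along continuous paths of $\eps$-good maps. By Lemma \ref{lem reg},
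\begin{equation}\label{eq good}
\log_th\text{ is $\eps$-good if }h:X_t\to Y^C_t\text{ satisfies (\ref{eq moderate}) and }C,\,3L\le t^{-\eps/6}.
\end{equation}
For a Lipschitz map $f:X\to Y^C$, we may therefore define
$$\trop(f)=[\log_tf_t]\in\pi_0\M_\eps\qquad(t\text{ small}).$$
This class is invariant under Lipschitz homotopy and does not change when $C$ is increased.

\subsection{The main result.}

\begin{thm}\label{thm main}
Let $X$ and $Y$ be germs, with tropical models $P$ and $Q$. There is $\eps_0>0$ such that, for $0<\eps\le\eps_0$, both maps
$$[X,Y]_{\rm def}\longrightarrow[X,Y]\overset{\trop}{\longrightarrow}\pi_0\M_\eps(P,Q)$$
are bijective.
\end{thm}

\begin{proof}
We may assume that $X=X_P$ and $Y=X_Q$. By (R), the map $[X,Y]\to\varinjlim_C[X,Y^C]$ is bijective, and likewise for definable classes. We may thus let maps and homotopies take their values in some $Y^C$.

Choose $\eps_0$ with $K\eps_0<1$, where $K$ is the constant of (\ref{eq ck}). If $\eps\le\eps_0$, $\rho$ is small and $C=\rho^{-\eps}$, then $\rho<e^{-c_0}$, so Proposition \ref{prop transport} applies.

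\medskip
\noindent\emph{Every component comes from a definable map.} Let $G\in\M_\eps$. Lemma \ref{lem approx} provides a semialgebraic triangular map $g$ such that $\log_\rho g$ lies in the component of $G$. In particular $g(X_\rho)\subset Y^C_\rho$. The maps $f_t=g^t$ form a definable Lipschitz map $f:X\to Y^C$.

For $t<\rho$, the map $\log_tf_t$ is non-expanding, and its values are within $\eps\log\rho/\log t<\eps$ of $Q$. So $t\mapsto\log_tf_t$, for $0<t\le\rho$, is a path in $\M_\eps$. Thus $\trop(f)$ is the component of $G$.

\medskip
\noindent\emph{Maps with the same component are homotopic.} Let $f^0,f^1$ be Lipschitz maps with $\trop(f^0)=\trop(f^1)$. After linear homotopies, we may assume that they are restrictions of $1$-triangular families (Lemma \ref{lem reg}), which we denote by the same letters. Choose $\rho$ so small that both maps take $X$ into $Y^C$, where $C=\rho^{-\eps}$, and that $\log_\rho f^0_\rho$ and $\log_\rho f^1_\rho$ lie in the same component of $\M_\eps$.

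For $f=f^0$ or $f^1$ and $0\le\tau\le\rho$, define
$$H_\tau(t,u)=\begin{cases}f_t(u)&\text{if }\tau\le t\le\rho,\\ (f_\tau)^t(u)&\text{if }t\le\tau,\end{cases}$$
where $(f_\tau)^t$ is the transport of $f_\tau$ from level $\tau$ to level $t$. The two formulas agree for $t=\tau$. By Proposition \ref{prop transport}, $H$ is a Lipschitz homotopy in $Y^C$ from $f$ to the transport of the single map $f_\rho$.

It remains to join the transports of $f^0_\rho$ and $f^1_\rho$. Choose a path in $\M_\eps$ between their logarithms, subdivide it finely, and apply Lemma \ref{lem approx} at the intermediate points. We get $\eta>0$ and triangular maps
$$g_0=f^0_\rho,\ g_1,\ \dots,\ g_m=f^1_\rho,$$
the intermediate ones semialgebraic, such that on $P$ consecutive maps $\log_\rho g_j$ differ by at most $\eta$, and all take their values in $Q^{\eps-\eta}$. With $c=\rho^\eta$, consider
$$g_{j,\tau}=\max\big((1-\tau+\tau c)\,g_j,\ (\tau+(1-\tau)c)\,g_{j+1}\big),\qquad0\le\tau\le1 .$$
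This family is triangular, since (\ref{eq tri}) is stable under maxima and, up to increasing $L$, under multiplication by these factors, which lie in $(0,1]$. On $X_\rho$ it joins $g_j$ to $g_{j+1}$ and stays $c^{-1}$-close to $g_j$, hence in $Y^C_\rho$. Its transport is a Lipschitz homotopy in $Y^C$ between the transports of $g_j$ and $g_{j+1}$.

So $f^0$ and $f^1$ are Lipschitz homotopic. If they are definable, so is every homotopy used. Thus $\trop$ is bijective both on $[X,Y]$ and on $[X,Y]_{\rm def}$.
\end{proof}

In particular, the inclusions $\M_\eta\subset\M_\eps$ induce bijections on components for $\eta\le\eps\le\eps_0$. This allows us to compose classes. Let $O$ be a third tropical model, let $\eps$ be small, and let $f:X_P\to X_Q$ and $f':X_Q\to X_O$ be Lipschitz. By Lemma \ref{lem approx}, $\trop(f')$ is represented by a continuous non-expanding map $G'$ defined on all of $[1,\infty)^B$. Choose $\eta\le\eps$ with $G'(Q^\eta)\subset O^\eps$, and represent $\trop(f)$ by $G\in\M_\eta(P,Q)$.

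\begin{prop}\label{prop comp}
The map $G'\circ G$ represents $\trop(f'\circ f)$.
\end{prop}
\begin{proof}
By Theorem \ref{thm main}, the component of $G'G$ does not depend on $\eta$ or $G$. Two choices of $G'$ are linked by a finite chain of such maps in which consecutive terms are as close as we wish on $Q$ (Lemma \ref{lem approx}), and hence on $Q^\eta$ for small $\eta$. By (\ref{eq path}), the component does not depend on $G'$ either.

Now take $\tilde f:X_P\to X_Q^C$ from Lemma \ref{lem reg}, and let $g$ be the family which that lemma associates to $f'\circ R_C$ on $D=X_Q^C$. Put $G_t=\log_t\tilde f_t$ and $G'_\rho=\log_\rho g_\rho$. For $t\le\rho$, the points $\rho^{G_t(s)}$ lie in $(X_Q^C)_\rho$. So for $\rho_0$ small, the maps $G'_\rho G_t$, $t\le\rho\le\rho_0$, form a continuous family in $\M_\eps(P,O)$. For $\rho=\rho_0$ and $t$ small they are composites of the above kind. For $\rho=t$ they represent $\trop(g\circ\tilde f)=\trop(f'R_C\tilde f)=\trop(f'f)$.
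\end{proof}

\begin{cor}
Two germs with tropical models $P$ and $Q$ are Lipschitz homotopy equivalent if and only if, for small $\eps$, there are classes in $\pi_0\M_\eps(P,Q)$ and $\pi_0\M_\eps(Q,P)$ whose two composites are the classes of the inclusions $P\subset P^\eps$ and $Q\subset Q^\eps$.
\end{cor}

\section{Applications to singularities and to families.}

\subsection{One link suffices.}

\begin{thm}\label{thm link}
Let $X$ and $Y$ be germs. There are $\eta,\rho_0>0$ such that the following are equivalent.
\begin{enumerate}
\item $X$ and $Y$ are definably Lipschitz homotopy equivalent.
\item $X$ and $Y$ are Lipschitz homotopy equivalent.
\item For one $\rho\le\rho_0$, there is a homotopy equivalence between $X_\rho$ and $Y_\rho$ in which both maps, and all stages of both homotopies, are $\rho^{-\eta}$-Lipschitz.
\end{enumerate}
\end{thm}

\begin{proof}
Only (3)$\Rightarrow$(1) needs proof. Decreasing $\eta$, we may assume that $X=X_P$ and $Y=X_Q$ are models, with the same bound $M$. We prove slightly more. Call a continuous map $h$ an {\bf $\eta$-map} if
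\begin{equation}\label{eq etamap}
|h(x)-h(\bar x)|\le\rho^{-\eta}\max(|x-\bar x|,\rho^M).
\end{equation}
Under composition the exponents $\eta$ add. We assume only that the maps in (3) are $\eta$-maps. We shall take $\eta$ small, and then $\rho_0$ small.

Let $h:X_\rho\to Y_\rho$ and $h':Y_\rho\to X_\rho$ be the two maps. As $h_b\ge\rho^M$, the map $h$ satisfies (\ref{eq moderate}) with $L=2\rho^{-\eta}$. Lemma \ref{lem reg} gives a semialgebraic $1$-triangular map $g$ which is $C$-close to $h$ on $X_\rho$, where $C=\rho^{-2\eta}$. Put $f_t=R_C\circ g^t$. By (R) and Proposition \ref{prop transport}, $f$ is definable and $\rho^{-K\eta}$-Lipschitz over all of $t\le\rho$. The maps $R_C((1-\tau)g+\tau h)$, followed by the first homotopy of (R), join $f_\rho$ to $h$ through $K\eta$-maps. Construct $f'$ from $h'$ in the same way.

Fix $\eps$ as in Theorem \ref{thm main} for the pairs $(P,P)$ and $(Q,Q)$. Since $\rho^{-K\eta}\le t^{-K\eta}$, (\ref{eq good}) shows that $\log_t(f'f)_t$ is $\eps$-good for every $t\le\rho$. So $\trop(f'f)$ can be read at level $\rho$. There $f'_\rho f_\rho$ is joined to $h'h$, and then to the identity, through $K\eta$-maps, whose logarithms are $\eps$-good. Hence $\trop(f'f)=\trop({\rm id})$, and $f'f$ is definably homotopic to the identity. The same holds for $ff'$.
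\end{proof}

\subsection{H\"older invariance.}

\begin{thm}\label{thm holder}
Let $(X,0)$ and $(Y,0)$ be closed subanalytic germs. There is $\alpha<1$ with the following property. If there is a germ of homeomorphism $\Phi:(X,0)\to(Y,0)$ such that $\Phi$ and $\Phi^{-1}$ are $\alpha$-H\"older, then $X$ and $Y$ are definably Lipschitz homotopy equivalent.
\end{thm}

Here $\Phi$ need not be definable, nor preserve the distance to the origin.

\begin{proof}
Compose $\Phi^{\pm1}$ with the equivalences of Proposition \ref{prop model}. We obtain maps $h:X_P\to X_Q$ and $h':X_Q\to X_P$, and homotopies from $h'h$ and $hh'$ to the identities. All these maps are uniformly $\alpha^2$-H\"older, and they send level $t$ to levels between constant multiples of $t^{1/\alpha^2}$ and $t^{\alpha^2}$. Let $\eta>0$. If $\alpha$ is close enough to $1$, in terms of $\eta$ and $M$ only, then for small $\rho$ they satisfy (\ref{eq etamap}) and send each level $t\le\rho^{1/2}$ into $[t^{1+\eta},t^{1-\eta}]$.

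On a model we have the radial projection
$$\varpi(t,u)=(\rho,\,u^{\log\rho/\log t}).$$
Consider the convex region where $\rho^{1+3\eta}\le t\le\rho^{1-3\eta}$ and $t^M\le u_a\le t$. Differentiation shows that $\varpi$ is $\rho^{-K\eta}$-Lipschitz there. So are the maps obtained by replacing $\rho$ by $t^{1-\tau}\rho^\tau$ in its definition, and they join the identity to $\varpi$.

Hence $\varpi h$ and $\varpi h'$ are $K\eta$-maps between the fibers at level $\rho$, and
$$\varpi h'\varpi h\simeq\varpi h'h\simeq{\rm id}$$
through $K\eta$-maps. The same holds for the other composite. For $\eta$ small, the statement proved in Theorem \ref{thm link} applies.
\end{proof}

Vanishing homology is invariant under definable Lipschitz homotopies \cite{V2}, and so is MD homology \cite{FHPS}. Let $L_X$ be the link of $X$ over the field of Puiseux series, as in \cite{V2}.

\begin{cor}
Under the hypothesis of Theorem \ref{thm holder}, and in particular if $(X,0)$ and $(Y,0)$ are bi-Lipschitz homeomorphic by an arbitrary homeomorphism, we have $H^v_j(L_X)\simeq H^v_j(L_Y)$ for every velocity $v$ and every $j$. The two germs also have isomorphic MD homology for the outer metric.
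\end{cor}

\subsection{The least Lipschitz constant in a homotopy class.}

Let $(X_t)$ and $(Y_t)$ be definable families of nonempty compact sets. By topological triviality, the sets of ordinary homotopy classes of maps $X_t\to Y_t$ are identified with each other for small $t$. For such a class $a$, let $\dil_t(a)$ be the infimum of the Lipschitz constants of its representatives $X_t\to Y_t$.

\begin{thm}\label{thm dil}
There is a finite set $\mathcal Q\subset\Q$ such that every class $a$ containing no constant map satisfies $\dil_t(a)\sim t^q$, as $t\to0$, for some $q\in\mathcal Q$. The implied constants may depend on $a$.
\end{thm}

\begin{proof}
After multiplication by powers of $t$, the families are germs. A Lipschitz homotopy equivalence changes $\dil_t$ by a bounded factor, so we may assume that $X=X_P$ and $Y=X_Q$ are models. Put $n=M+1$ and $\lambda=-\log t$.

A piecewise linear map $P\to Q$ in the class $a$ shows that $\dil_t(a)\lesssim t^{-n}$. A $t^n$-Lipschitz map $X_t\to Y_t$ is $2$-close to a constant map, hence homotopic to it by (R). So $\dil_t(a)\ge t^n$. Define $\omega(t)$ by $\dil_t(a)=t^{3n}e^{2n\omega(t)}$. Then
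$$\lambda\le\omega(t)\le2\lambda+O(1).$$

Introduce a coordinate $w\in[t^2,t]$, take $C=12$, and build the walls adapted to the sets $\{u\in t^{3n}X_t\}$ and $\{v\in w^{2n}Y^C_t\}$. We treat $z_0=t$ and $z_1=w$ as parameters and let $(u,v)$ range over $(0,w]^{A}\times(0,w]^B$, which contains the product of the two sets. By Lemma \ref{lem phi}, the transport can be started from any stretching $(t,w)$ of a pair $(\rho,w')$. For fixed parameters, the proof of Proposition \ref{prop transport} applies unchanged, with the induction starting from $e_1=0$.

The forms of order $1$ are $S_1-bS_0-c$, with $|c|\le c_1$ and $b$ in a finite set of rationals. Let $1=b_0<\dots<b_m=2$ consist of $1$, $2$ and the slopes between them. We claim that if $i\ge1$ and
$$\omega(\rho)\le S'_1:=b_i\lambda'-c_1-1,\qquad\lambda'=-\log\rho,$$
for one sufficiently small $\rho$, then $\omega(t)\le b_{i-1}\lambda+O(1)$.

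Indeed, with $w'=e^{-S'_1}$, the class $a$ contains a $2$-Lipschitz map $\rho^{3n}X_\rho\to(w')^{2n}Y_\rho$. By Lemma \ref{lem reg}, applied with $w'$ in place of $t$, it is $12$-close to a $1$-triangular map. Consider the ray
$$S_0=\lambda\ge\lambda',\qquad S_1=S'_1+b_{i-1}(\lambda-\lambda').$$
Along it all forms of orders $0$ and $1$ keep their signs and do not decrease in absolute value, and the inner ones exceed $1$ in absolute value. So its points are stretchings of its origin. Transport the triangular map along the ray and compose with $R_C$, rescaled by $w^{2n}$. We get a continuous family of $K$-Lipschitz maps $t^{3n}X_t\to w^{2n}Y_t$, all in the class $a$. Hence $\omega(t)\le S_1+O(1)$, which is the claim.

Let $i$ be the least index with $\omega\le b_i\lambda+O(1)$. If $i=0$, then $\omega\ge b_0\lambda$. Otherwise the claim gives $\omega>b_i\lambda-c_1-1$ for all small $t$. In both cases $\dil_t(a)\sim t^{3n-2nb_i}$.
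\end{proof}

\section{Some examples.}

\subsection{Collapsing tori.}

\begin{ex}
Let $X_t=Y_t$ be the product of two circles of radii $t^p$ and $t^q$, with $p<q$. These are the Birbrair--Goldshtein tori discussed in \cite{V2}. Homotopy classes are integer matrices, and for the flat metric the linear maps minimize the Lipschitz constant. If the image of the short circle winds around the long one, then $\dil_t\sim t^{p-q}$. If it does not, then $\dil_t\sim1$ when a diagonal entry is nonzero, and $\dil_t\sim t^{q-p}$ for the remaining nonzero matrices. Three exponents thus serve infinitely many classes.
\end{ex}

\subsection{Arcs with different homotopy types.}

\begin{ex}
For rational $a\ge1$, let $\Gamma^a_t\subset\R^2$ be the union of $[0,1]\times\{0\}$, of $\{0\}\times[0,t]$, and of the graph of $x\mapsto\min(t,t^2x^{-a})$ over $[0,1]$. The sets $t\Gamma^a_t$ form a germ. Its fibers are arcs, so all its vanishing homology groups are zero.

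Nevertheless, $a$ is an invariant of the Lipschitz homotopy type. Consider the $1$-cycles in the $t^{3/2}$-neighborhood of $\Gamma^a_t$ which do not bound in its $t^{4/3}$-neighborhood. Such a cycle must pass through the vertical segment's neighborhood and reach the region $x\gtrsim t^{1/(2a)}$, where the neighborhoods of the two branches merge. So the least diameter of such a cycle is $\sim t^{1/(2a)}$, and this remains true if the two radii are multiplied by constants. A Lipschitz homotopy equivalence and its homotopies extend to Lipschitz maps into the plane, which enlarge radii and diameters by bounded factors at most. Hence the exponent $1/(2a)$ is preserved.

The Lipschitz homotopy type is therefore strictly finer than vanishing homology, already for germs of surfaces.
\end{ex}

\end{document}
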